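\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,bm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Gs}{G_{\rm sc}}
\newcommand{\St}{\mathbf{St}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fv}{\mathfrak{v}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}

\title{On compactifications of arbitrary conjugacy classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
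Consider any conjugacy class of a semisimple group $G$, in any positive characteristic, and let $Y$ be the normalization of its closure in any equivariant embedding of $G$. We determine the canonical divisor of $Y$ and construct a Frobenius splitting of $Y$ compatible with all boundary strata. It follows that $Y$ is Cohen-Macaulay, or strongly $F$-regular, as soon as the part of $Y$ lying over $G$ is. For Steinberg fibers $Y$ is always Cohen-Macaulay. In good characteristic $Y$ is strongly $F$-regular for every class, and globally $F$-regular when it is projective.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G$ is a connected semisimple group over an algebraically closed field $k$ of characteristic $p>0$. Given a conjugacy class $C$ in $G$ and an equivariant embedding $X$ of $G$, one would like to know how singular the closure of $C$ becomes along the boundary $X-G$. Thomsen \cite{T} proved that the closure is normal and Cohen-Macaulay when $G$ is simply connected and $C$ is regular, that is, dense in a Steinberg fiber. Lynderup and Thomsen \cite{LyT} obtained the same conclusion for arbitrary $G$ and one particular fiber, the zero-fiber. Both proofs split $X$ compatibly with its boundary and with the equations of the fiber. No such equations are available for a general class. Moreover, by an example in \cite{LyT}, the required splitting of $X$ need not exist even for the unipotent variety of ${\rm PGL}_2$.

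This paper treats all $G$, all $C$, all $X$ and all $p$. Closures of classes can be non-normal already inside $G$ (see \cite{KP}), so we work with the normalization $Y$ of the closure of $C$ in $X$. Let $\partial Y$ be the reduced preimage of $X-G$, and let $D_Y$ be the closure of the divisor cut out on $C$ by the complement of the big cell. Our main result, Theorem \ref{main}, says that
$$(p-1)(K_Y+\partial Y+D_Y)\sim 0,$$
and that the resulting section of $\omega_Y^{1-p}$ is a canonical Frobenius splitting, compatible with the preimage of every $G\times G$-orbit closure. For projective $X$ the higher cohomology of nef line bundles on $Y$ therefore vanishes. For any $X$ the sections of linearized line bundles have good filtrations.

From this we deduce that the boundary creates no new obstruction: $Y$ is Cohen-Macaulay, or strongly $F$-regular, if and only if $Y-\partial Y$ is (Theorem \ref{transfer}). Hence the normalized closure of every Steinberg fiber is Cohen-Macaulay, whatever the isogeny type and the characteristic. When $p$ is good for $G$, we prove for every class that $Y$ is strongly $F$-regular, and globally $F$-regular if $X$ is projective (Theorem \ref{good}). In characteristic zero this extends the theorem of Hinich \cite{Hi} and Panyushev \cite{Pa} on rational singularities to all equivariant embeddings. Earlier results in positive characteristic for $X=G$ include those for type $\mathsf A$ in \cite{Do}, \cite{MvdK}. We do not decide when the closure itself is normal, nor for which classes $Y-\partial Y$ is Cohen-Macaulay in bad characteristic.

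The proof does not use a splitting of $X$. We replace $C$ by the variety of pairs $(x_1,x_2)$ with $x_1x_2^{-1}\in C$ and let both entries go to infinity. The deepest strata that appear are finite over Schubert varieties, and we show that the transversal slices to them are toric (Proposition \ref{slice}). The canonical divisor and the splitting are both computed on these slices. The argument is insensitive to inseparability. It also gives a short proof of Lusztig's theorem that there are finitely many unipotent classes.

The use of the invariant form on the Steinberg module goes back to \cite{LaT} and \cite{KLT}, and splitting along an ample boundary divisor is used as in \cite{BT}. The shape of our splitting is suggested by the Poisson structure on complex conjugacy classes studied in \cite{EL}. The boundary of a Steinberg fiber in the wonderful compactification was described by He \cite{He}. Over $\mathbb C$, Su \cite{Su} has recently constructed log Calabi-Yau compactifications of character varieties with prescribed class closures. His treatment of arbitrary classes rests on Poisson geometry and Hodge theory.

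\section{Notation}

We assume $G\neq 1$, and write $l$ for its rank and $\Gs$, $G_{\rm ad}$ for its simply connected and adjoint forms. Fix opposite Borel subgroups $B=TU$ and $B^-=TU^-$, with counterparts $B_{\rm sc}$, $B_{\rm sc}^-$, $T_{\rm sc}$ in $\Gs$. The Weyl group is $W$, and $\rho$ is the half sum of the positive roots. Put
$$\Gamma=\Gs\times\Gs,\qquad T_\Gamma=T_{\rm sc}\times T_{\rm sc}.$$
The group $\Gamma$ acts on $G$, on $\Gs$ and on their embeddings by $(g,h)x=gxh^{-1}$. On products it acts diagonally.

Stabilizers are taken in the sense of schemes. A line bundle on a normal variety with an action of $\Gs$ or $\Gamma$ has a unique linearization, which is always understood. On a normal variety $V$, the reflexive sheaf of forms of top degree is denoted by $\omega_V$.

\section{Conjugacy classes}\label{classes}

A \emph{Steinberg fiber} consists of all elements of $G$ whose semisimple part is conjugate to a given one. It is the closure of a regular class. For $G=\Gs$ it is a normal complete intersection \cite{St}.

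Let $C$ be the class of an element with Jordan decomposition $x=su$. The centralizer $G_s$ is smooth and contains $G_x$. Its identity component $G_s^\circ$ is reductive and contains $u$. Let $C_u$ be the $G_s^\circ$-class of $u$. There is an equivariant morphism
\begin{equation}\label{jordan}
C=G/G_x\longrightarrow G/G_s
\end{equation}
onto an affine variety, whose fiber $G_s/G_x$ is a finite disjoint union of copies of $C_u$.

The closure of $C$ in $G$ contains finitely many classes \cite{L1}, all of even dimension \cite[II.10.15]{Sp}. So the complement of $C$ in this closure has codimension at least $2$, and the normalization of the closure is $\Spec k[C]$.

\begin{lemma}\label{isogeny}
Let $\tilde C\subset \Gs$ be a class mapping onto $C$. Then $k[\tilde C]$ is a finite $k[C]$-module having $k[C]$ as a direct summand.
\end{lemma}
\begin{proof}
Let $\tilde x\in\tilde C$ lie over $x$. The map $g\mapsto g\tilde xg^{-1}\tilde x^{-1}$ is a homomorphism from $(\Gs)_x$ to the kernel of $\Gs\to G$, and its kernel is $(\Gs)_{\tilde x}$. Thus $\tilde C\to C$ is a torsor under a finite diagonalizable group scheme.
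\end{proof}

\begin{lemma}\label{torsion}
Some positive power of $\omega_C$ has a $G$-invariant generator.
\end{lemma}
\begin{proof}
We must show that the character of $G_x$ on $\det T_xC$ has finite order. It is enough to show that it is trivial on each torus $A\subset G_x$. The centralizer $M$ of $A$ in $G_s^\circ$ is connected reductive and contains $u$. Choose a maximal torus $T'$ of $M$. It contains $A$ and is maximal in $G$. So the weights of $A$ on $\Lie G/\Lie G_s$ occur in opposite pairs, and by \eqref{jordan} only $T_uC_u$ remains.

Let $\iota$ be an automorphism of $G_s^\circ$ that inverts $T'$. It preserves $M$. By \cite[Prop.~2.6(a)]{L2}, an automorphism of a connected reductive group that inverts a maximal torus preserves each unipotent class. Composing $\iota$ with conjugation by an element of $M$, we obtain an automorphism of $G_s^\circ$ that fixes $u$ and inverts $A$. Hence the weights of $A$ on $T_uC_u$ add up to zero.
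\end{proof}

\section{Equivariant embeddings}

By an \emph{equivariant embedding} of $G$ we mean a normal $G\times G$-variety with a dense open orbit identified with $G$. The facts recalled in this section are in \cite[\S\S6.1, 6.2]{BK}.

\subsection{The wonderful compactification}

Let $\bm X$ be the wonderful compactification of $G_{\rm ad}$. Its closed orbit $\bm Y$ is the flag variety of $\Gamma$. Let $y_1\in\bm Y$ be the point with stabilizer $B_1=B_{\rm sc}\times B_{\rm sc}^-$.

Take the complement of the big cell $U^-T_{\rm ad}U$ in $G_{\rm ad}$. Its closure in $\bm X$ is a reduced divisor. We denote its line bundle by $\cL$, its canonical section by $\Delta$, and its complement by $\bm X^\circ$. Then $y_1\in\bm X^\circ$ and
\begin{equation}\label{root}
\cL^2|_{\bm Y}\simeq\omega_{\bm Y}^{-1}.
\end{equation}
Pull backs of $\cL$ and $\Delta$ keep their names. On $\Gs$ the bundle $\cL$ is trivial, and $\Delta$ becomes the function with $\Delta(u^-tu)=\rho(t)$.

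Let $\St\subset {\rm H}^0(\bm X,\cL^{p-1})$ be the $\Gamma$-module generated by $\Delta^{p-1}$. On $\Gs$ it is the space of matrix coefficients of the Steinberg module ${\rm St}$ of $\Gs$. Thus $\St\simeq{\rm St}\boxtimes{\rm St}$ is the Steinberg module of $\Gamma$, and $\Delta^{p-1}$ is the tensor product of a lowest and a highest weight vector.

\begin{lemma}\label{steinberg}
\begin{enumerate}
\item For $y\in\bm Y$, the restriction map $\St\to \cL^{p-1}\otimes\cO_{\bm Y,y}/\mathfrak m_y^{[p]}$ is bijective.
\item The conjugates of $\Delta^{p-1}$ span $\St$. In particular, every conjugation orbit in $\bm X$ meets $\bm X^\circ$.
\item A nonzero conjugation invariant linear form on $\St$ does not vanish at $\Delta^{p-1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1) we may take $y=y_1$. The map is nonzero and commutes with the Frobenius kernel of $\Gamma$. Its source is simple for this kernel, and both sides have dimension $p^{\dim\bm Y}$ \cite[II.3.18]{J1}.

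The line $k\Delta^{p-1}$ is stable under $B_{\rm sc}^-\times B_{\rm sc}$, and the product of the diagonal with this subgroup is dense in $\Gamma$. This gives the first claim in (2). The second follows because the $\Gamma$-translates of $\bm X^\circ$ cover $\bm X$.

By Schur's lemma a form as in (3) is proportional to evaluation at $1\in\Gs$, and $\Delta(1)=1$.
\end{proof}

\subsection{Toroidal embeddings}\label{toroidal}

An embedding $X$ is \emph{toroidal} if it maps equivariantly to $\bm X$, extending $G\to G_{\rm ad}$. The preimage of $\bm X^\circ$ is then a product
$$X^\circ\simeq (U^-\times U)\times \bar T,$$
compatibly with the same decomposition of $\bm X^\circ$. Here $\bar T$ is a toric variety for $T$ whose fan lies in the antidominant chamber. Every such fan occurs, and refinements of fans give proper morphisms. The embedding is smooth if the fan is smooth, and complete if the fan covers the chamber.

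A cone $\sigma$ of the fan determines an affine open subset $A_\sigma\subset\bar T$ with closed orbit $T_\sigma$. It also determines a $G\times G$-orbit $O_\sigma$, which meets $X^\circ$ in $(U^-\times U)\times T_\sigma$. In particular, the map from $O_\sigma$ onto its image in $\bm X$ is affine.

Every embedding is open in a complete one, and every complete one is dominated by a smooth complete toroidal one. Every embedding is covered by $G\times G$-stable open subsets of projective embeddings (see the proof of \cite[Cor.~6.2.8]{BK}).

All this applies to the group $H=G\times\Gs$ as well, with $\bm X\times\bm X$ in place of $\bm X$. The next lemma is a form of Tevelev's tropical compactification \cite{Te}, \cite{TV}, and the proof follows his.

\begin{lemma}\label{proper}
Let $Z\subset H$ be irreducible, locally closed and $\Gamma$-stable. Any complete toroidal embedding of $H$ is dominated by a smooth complete toroidal embedding $\cX$ in which the closure $\bar Z$ satisfies
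$$\dim(\bar Z\cap O_\sigma)\leq \dim Z-\dim\sigma\qquad\text{for all cones }\sigma.$$
\end{lemma}
\begin{proof}
A general element of $\Gamma$ moves both entries of a given point of $\bm X\times\bm X$ into $\bm X^\circ$. So every component of $\bar Z\cap O_\sigma$ meets $\cX^\circ$, and we may work in $\cX^\circ$. Write the big cell of $H$ as $\mathbb A^n\times T_H$, and let $V$ be its intersection with $\bar Z$.

Choose a projective toric variety $P$ for $T_H$. Sending $t$ to the closure of $t^{-1}V$ defines an equivariant morphism from $T_H$ to the Hilbert scheme of $\mathbb P^n\times P$. It extends to some complete toric variety. We take for the fan of $\cX$ a smooth refinement of the given fan in which every cone lies in a cone of this toric variety.

Over each $A_\sigma$ we now have a flat family with fibers of dimension $\dim V$. By flatness, its part in $\mathbb A^n\times T_H\times A_\sigma$ is the closure of $\{(a,s,t):(a,st)\in V\}$. The automorphism $(a,s,y)\mapsto(a,s,sy)$ identifies this with the product of $T_H$ and the closure $\bar V\subset\mathbb A^n\times A_\sigma$. Over $T_\sigma$ we find
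$$\dim T_H+\dim\big(\bar V\cap(\mathbb A^n\times T_\sigma)\big)\leq\dim V+\dim T_\sigma,$$
which is the required inequality.
\end{proof}

\subsection{An ample boundary divisor}

For smooth $X$ the following is in \cite{BT}.

\begin{lemma}\label{ample}
If $X$ is a projective equivariant embedding of $G$, then $X-G$ is the support of an effective ample Cartier divisor.
\end{lemma}
\begin{proof}
Choose an ample line bundle $\cN$. After passing to a power, $\cN|_G$ has a $\Gamma$-invariant generator $s$, and $\cN$ has a nonzero global section $s'$ that vanishes on $G-U^-TU$. We may take $s'$ to be an eigenvector of $B_{\rm sc}^-\times B_{\rm sc}$. Up to a scalar, $s'/s$ is then the function $u^-tu\mapsto\lambda(t)$ for a regular dominant weight $\lambda$.

Let $\tilde X\to X$ be a complete toroidal embedding dominating $X$. As $\lambda$ is negative on every ray of the antidominant chamber, $s'/s$ has a pole along every boundary divisor of $\tilde X$. So $s$ extends to $\tilde X$ and vanishes on the whole boundary. Since $X$ is normal, $s$ descends to a section on $X$ with zero set $X-G$.
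\end{proof}

\section{Frobenius splitting}

\subsection{The Cartier operator}\label{cartier}

Let $V$ be a normal variety and $F$ its absolute Frobenius morphism. A \emph{splitting} of $V$ is an $\cO_V$-linear map $\varphi:F_*\cO_V\to\cO_V$ with $\varphi(1)=1$. A closed subscheme is \emph{compatibly split} if $\varphi$ preserves its ideal. Such subschemes are reduced. They are closed under taking components, unions and intersections, and under taking images by proper birational maps of normal varieties. On a split projective variety, ample line bundles have no higher cohomology. See \cite[Ch.~1]{BK}.

Let $\kappa$ be the Cartier operator on rational forms of top degree. It is additive and satisfies $\kappa(h^p\eta)=h\kappa(\eta)$. It commutes with \'etale pull back and with exterior products of forms on two varieties. For every effective divisor $E$ it maps $\omega_V(pE)$ into $\omega_V(E)$. If $\theta$ is an invariant volume form on a torus, normalized so that $\kappa(\theta)=\theta$, then $\kappa(t^\lambda\theta)=t^{\lambda/p}\theta$ when the character $\lambda$ is divisible by $p$, and $\kappa(t^\lambda\theta)=0$ otherwise.

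Suppose that $\eta$ has divisor $-E$ with $E$ effective, and that $\kappa(\eta)=\eta$. Then
$$\varphi_\eta(h)=\kappa(h\eta)/\eta$$
is a splitting. It is compatible with every effective divisor $E'\leq E$. Its iterate $\varphi_\eta^e$ maps $\cO_V((p^e-1)E)$ into $\cO_V$.

Suppose instead that $\cN$ is a line bundle and that $\varpi$ is a global generator of $\omega_V(E)\otimes\cN$. For a local generator $\delta$ of $\cN$, put
\begin{equation}\label{theta}
\Theta_\varpi(h\delta^{p-1})=\frac{\kappa(h\,\varpi/\delta)}{\varpi/\delta}.
\end{equation}
This does not depend on $\delta$ and defines a map $\Theta_\varpi:F_*\cN^{p-1}\to\cO_V$. For $c\in k^*$ we have $\Theta_{c\varpi}=c^{1/p-1}\Theta_\varpi$.

\subsection{$F$-regularity}

A finitely generated $k$-domain $R$ is \emph{strongly $F$-regular} if for each $c\neq0$ there is an $R$-linear map $F^e_*R\to R$, for some $e>0$, that sends $c$ to $1$. This property is local and open, and it implies that $R$ is normal and Cohen-Macaulay. It passes to direct summands. Both it and the local existence of a splitting ascend and descend along smooth surjective morphisms. A projective variety is \emph{globally $F$-regular} if the section ring of an ample line bundle is strongly $F$-regular.

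\begin{lemma}[{\cite[Thm.~3.3]{HH}, \cite[Thm.~3.10]{Sm2}}]\label{criterion}
\begin{enumerate}
\item If $R[1/c]$ is strongly $F$-regular and some $R$-linear map $F^e_*R\to R$ with $e>0$ sends $c$ to $1$, then $R$ is strongly $F$-regular.
\item Let $A$ be an effective ample Cartier divisor on a normal projective variety $V$. If $V-A$ is strongly $F$-regular and $\cO_V\to F^e_*\cO_V(A)$ splits for some $e>0$, then $V$ is globally $F$-regular.
\end{enumerate}
\end{lemma}

\section{Toric slices at infinity}\label{slices}

In this section $C$ may be any irreducible, locally closed, conjugation stable subset of a Steinberg fiber. We also fix a finite surjective $\Gs$-equivariant morphism $C'\to C$ with $C'$ an irreducible variety. Consider the $\Gamma$-stable variety
$$Z=\{(x_1,x_2)\in G\times\Gs: x_1x_2^{-1}\in C\}\subset H.$$
The map $(x,g)\mapsto(xg,g)$ identifies $C\times\Gs$ with $Z$. So $Z'=C'\times\Gs$ is a $\Gamma$-variety that is finite over $Z$. Choose $\cX$ as in Lemma \ref{proper}. Let $\cZ$ be the normalization of $\bar Z\subset\cX$ in $k(Z')$, and let $\partial\cZ$ be the reduced preimage of $\cX-H$.

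Let $y_2\in\bm Y$ be a $T_\Gamma$-fixed point, with stabilizer $B_2$. For $i=1,2$ let $U_i^-$ be the unipotent radical of the Borel subgroup of $\Gamma$ that contains $T_\Gamma$ and is opposite to $B_i$. Put
$$N_1=U_1^-,\qquad N_2=U_2^-\cap B_1,\qquad N=N_1\times N_2.$$
The map $(n_1,n_2)\mapsto n_1n_2(y_1,y_2)=(n_1y_1,n_1n_2y_2)$ identifies the affine space $N$ with an open subset of the orbit $\Gamma(y_1,y_2)\simeq\Gamma/(B_1\cap B_2)$.

\begin{prop}\label{slice}
Let $E$ be a component of $\partial\cZ$. There exist a $T_\Gamma$-fixed point $f\in E$, lying over a pair $(y_1,y_2)$ as above, and a $T_\Gamma$-stable locally closed affine subvariety $S\subset\cZ$ containing $f$, such that
\begin{enumerate}
\item the map $\pi:N\times S\to\cZ$, $(n_1,n_2,s)\mapsto n_1n_2s$, is \'etale along $\{1\}\times S$;
\item $S$ is normal, and $S^\circ=S-\partial\cZ$ is a single dense $T_\Gamma$-orbit.
\end{enumerate}
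\end{prop}
\begin{proof}
\emph{Step 1: the point $f$.} Among the cones $\sigma$ such that the image of $E$ meets $O_\sigma$, choose one of largest dimension $r$. Let $E_\sigma$ be a component of the preimage of $O_\sigma$ in $E$. It is $\Gamma$-stable, and it is complete by the choice of $\sigma$. The closure of $O_\sigma$ is an intersection of $r$ boundary divisors, one of which contains the image of $E$. Hence $\dim E_\sigma\geq\dim Z-r$, and Lemma \ref{proper} gives equality.

A Borel subgroup of $\Gamma$ has a fixed point in $E_\sigma$, and the image of this point lies in $\bm Y\times\bm Y$. So all of $O_\sigma$ lies over $\bm Y\times\bm Y$. The map $E_\sigma\to\bm Y\times\bm Y$ is affine and proper, hence finite. By the Bruhat decomposition, its image is the closure of an orbit $\Gamma(y_1,y_2)$, where $y_2=\gamma y_1$ and $\gamma=(\dot w,\dot w')$ normalizes $T_\Gamma$. Let $f\in E_\sigma$ lie over $(y_1,y_2)$. It is fixed by $T_\Gamma$ since the fiber is finite. Note that $\dim N=\dim Z-r$.

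\emph{Step 2: the slice.} Translate $\cX^\circ$ by $\gamma$, acting on the second factor of $H$ only. The result is a $T_\Gamma$-stable open set $U_1^-\times U_2^-\times\bar T_H$. Its points in $H$ are the pairs
\begin{equation}\label{chart}
x_1=v_1t_1v_1',\qquad x_2=v_2\,\dot wt_2\dot w'^{-1}\,v_2',
\end{equation}
with coordinates $(v_i,v_i'^{-1})\in U_i^-$ and $(t_1,t_2)\in T_H=T\times T_{\rm sc}$. The image of $f$ is a point $(1,1,o)$ with $o\in T_\sigma$. Put
$$\mathcal S=\{1\}\times(U_2^-\cap U_1^-)\times A_\sigma .$$
Since $\Lie U_2^-=\Lie N_2\oplus\Lie(U_2^-\cap U_1^-)$, the action map $N\times\mathcal S\to\cX$ has bijective differential at this point. Let $S'=\mathcal S\times_\cX\cZ$, an affine $T_\Gamma$-scheme. The action map $N\times S'\to\cZ$ is a base change of the previous one, so it is \'etale at $(1,f)$. Thus $S'$ is normal of dimension $r$ at $f$. Let $S$ be its irreducible component through $f$.

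Let $z_1,\dots,z_r$ be characters of $T_H$ that are equations of the boundary divisors of $A_\sigma$. The preimage of $O_\sigma$ in $\cZ$ is $\Gamma$-stable and has dimension at most $\dim N$. So $f$ is an isolated common zero of the $z_j$ on $S$. It follows that
$$z=(z_1,\dots,z_r):S\to\mathbb A^r$$
is dominant and generically finite.

\emph{Step 3: the $T_\Gamma$-weights of the $z_j$ are linearly independent.} Let $T_0$ be the largest subtorus of $T_\Gamma$ on which these weights vanish. They span a lattice of rank $2l-\dim T_0$, so we have to prove
\begin{equation}\label{bound}
r\leq 2l-\dim T_0 .
\end{equation}
The torus $T_0$ preserves the fibers of $z$, and therefore acts trivially on $S$. The points of $S$ lying over $Z$ form an open subset $S^*$. It is nonempty, because $N\times S\to\cZ$ is dominant and $Z$ is $\Gamma$-stable.

Take a point of $S^*$ and write its image as in \eqref{chart}. Each coordinate is fixed by $T_0$. From $t_1$ we see that $T_0=\{(a,a):a\in A\}$ for a subtorus $A\subset T_{\rm sc}$. From $t_2$ we see that $\dot w\dot w'^{-1}$ centralizes $A$. The remaining coordinates show that the unipotent elements $v_i,v_i'$ centralize $A$. Map everything to $G$, and let $M\subset G$ be the centralizer of the image of $A$. Then $x_1,x_2\in M$, and for every character $\psi$ of $M$,
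$$\psi(x_1x_2^{-1})=\psi(t_1)\,\psi(\dot wt_2\dot w^{-1})^{-1}\,\psi(\dot w\dot w'^{-1})^{-1}.$$
The left side takes only finitely many values on $S^*$. Indeed, the semisimple part of $x_1x_2^{-1}\in C\cap M$ is $M$-conjugate to an element of one fixed $W$-orbit in $T$. So the character $\psi(t_1)\psi(\dot wt_2\dot w^{-1})^{-1}$ of $T_H$ is constant on $S^*$.

These characters form a group whose rank is the dimension of the center of $M$, which is at least $\dim T_0$. Hence the image of $S^*$ in $T_H$ has dimension at most $2l-\dim T_0$. It has dimension at least $r$, since $z$ is dominant. This proves \eqref{bound}.

\emph{Step 4.} By Step 3, every point of $S$ at which no $z_j$ vanishes has an orbit of dimension $r$. So $S^\circ$ is a single dense orbit, and $f$ is the only closed orbit of the affine variety $S$. Consequently any $T_\Gamma$-stable open subset of $S'$ that contains $f$ contains $S$. Apply this to the set of points $s$ that lie on no other component of $S'$ and for which the action map is \'etale at $(1,s)$. This gives (1) and the normality of $S$.
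\end{proof}

Nothing from Section \ref{classes} after the definition of a Steinberg fiber entered this proof. So we obtain a geometric proof of the following theorem.

\begin{cor}[Lusztig \cite{L1}]
Each Steinberg fiber, and in particular the unipotent variety, is a finite union of conjugacy classes.
\end{cor}
\begin{proof}
Let $C'=C$ be an irreducible closed conjugation stable subset of the fiber. As $Z$ is affine of positive dimension, $\partial\cZ$ is not empty. By Proposition \ref{slice}, $Z$ has a dense $\Gamma$-orbit, so $C$ has a dense class. Conclude by noetherian induction.
\end{proof}

\section{F-splitting of normalized class closures}

From now on $C$ is a conjugacy class. For an equivariant embedding $X$ of $G$, let $Y$ be the normalization of the closure of $C$ in $X$, and let $\partial Y$ be the reduced preimage of $X-G$. The complement of $\partial Y$ is the affine variety $\Spec k[C]$, so $\partial Y$ is a divisor. By Lemma \ref{steinberg}(2) the section $\Delta|_C$ is not zero. Let $D_Y$ be the closure in $Y$ of its divisor.

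\subsection{The canonical divisor}

In the setting of Section \ref{slices}, let $\cM$ be the pull back of $\cL\boxtimes\cL$ from $\bm X\times\bm X$, and put
$$\cK=\omega_\cZ(\partial\cZ)\otimes\cM .$$
Let $X$ be a toroidal embedding of $G$. Since $\cL$ is linearized, the automorphism
\begin{equation}\label{shear}
X\times\Gs\to X\times\Gs,\qquad (x,g)\mapsto(xg,g),
\end{equation}
pulls $\cM$ back to $\cL\boxtimes\cO_{\Gs}$. Fix an invariant volume form on $\Gs$. When $C'$ is smooth, it identifies $\cK|_{Z'}$ with the pull back of $\omega_{C'}\otimes\cL$.

\begin{lemma}\label{weight}
Let $S$ be as in Proposition \ref{slice}. Then $\cK$ is invertible near $S$, and $\cK|_S$ has a $T_\Gamma$-invariant generator $e_S$.
\end{lemma}
\begin{proof}
The variety $S$ is toric with boundary $\partial S=S-S^\circ$. So $\omega_S(\partial S)$ is generated by an invariant volume form $\theta_S$ of the torus $S^\circ$. Let $dn$ be a volume form on $N$. Let $\delta=\Delta\boxtimes\gamma\Delta$, which generates $\cM$ on the chart of Step 2. Then $\pi^*\cK$ is generated near $\{1\}\times S$ by the $T_\Gamma$-eigenvector
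\begin{equation}\label{generator}
(dn\wedge\theta_S)\otimes\pi^*\delta .
\end{equation}
We compute its weight at $(1,f)$. Let $R_i$ be the set of roots of $B_i$, and $\rho_i$ its half sum. The tangent space of $N$ at $1$ is $\Lie\Gamma/\Lie(B_1\cap B_2)$. So $dn$ has weight
$$\sum_{\alpha\in R_1\cap R_2}\alpha=\rho_1+\rho_2 .$$
By \eqref{root} the fiber of $\cL$ at $y_i$ has weight $-\rho_i$. The total weight is zero.
\end{proof}

The bundle $\cL|_G$ has finite order. By Lemma \ref{torsion}, the $\Gs$-linearized bundle $\omega_C\otimes\cL$ therefore has a finite order $m$. It corresponds to a character $\chi$ of $(\Gs)_x$ of order $m$. Let $\varpi_m$ be an invariant generator of its $m$-th power. For $d$ dividing $m$, let $C_d\to C$ be the $\mu_d$-torsor of $d$-th roots of $\varpi_m$. Then $C_d\simeq\Gs/\ker\chi^{m/d}$ is a smooth irreducible variety.

\begin{lemma}\label{tame}
The integer $m$ is prime to $p$.
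\end{lemma}
\begin{proof}
Suppose that $p$ divides $m$, and apply Proposition \ref{slice} with $C'=C$. On the orbit $S^\circ\subset Z$ the invariant sections $\varpi_m$ and $e_S^m$ are proportional. So $S^\circ\to Z$ lifts to $C_p\times\Gs$. Since $\Gamma$ acts on $C_p\times\Gs$, the map $\pi:N\times S^\circ\to Z$ lifts as well. But $\pi$ is generically \'etale, whereas $C_p\times\Gs\to Z$ is purely inseparable of degree $p$. This is a contradiction.
\end{proof}

We now take $C'=C_m$, a cyclic \'etale cover of $C$. The bundle $\omega_{C'}\otimes\cL$ has a tautological invariant generator $\varpi$, on which the Galois group $\mu_m$ acts by a faithful character. Define $Y'$, $\partial Y'$ and $D_{Y'}$ as for $Y$, but normalizing in $k(C')$. Thus $Y=Y'/\mu_m$.

In the next two propositions $X$ is complete and toroidal. We choose $\cX$ so that it dominates the product of $X$ with a complete toroidal embedding of $\Gs$.

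\begin{prop}\label{canonical}
The section $\varpi$ generates $\cK$ on $\cZ$, and it generates $\omega_{Y'}(\partial Y')\otimes\cL$ on $Y'$.
\end{prop}
\begin{proof}
By Section \ref{classes}, every prime divisor of $\cZ$ outside $Z'$ lies in $\partial\cZ$. So the divisor of $\varpi$, as a rational section of $\cK$, is a combination of components of $\partial\cZ$. Let $E$ be one of them, and choose $f$ and $S$ for $E$. Since the divisor is $\Gamma$-stable, its pull back by $\pi$ has the form $N\times D$ near $\{1\}\times S$, where $D$ is the divisor of $\varpi|_S$. But $\varpi|_S$ is $T_\Gamma$-invariant, so it is a nonzero constant multiple of $e_S$. Hence $D=0$. As $f\in E$, the coefficient of $E$ is zero.

By \eqref{shear}, $Y'\times\Gs$ is the normalization in $k(Z')$ of the closure of $Z$ in $X\times\Gs$. An open subset of $\cZ$ maps properly and birationally onto it. This map is an isomorphism over the generic point of each divisor, and it respects the boundaries and the bundle $\cM$. The second claim follows.
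\end{proof}

\subsection{The splitting}

\begin{prop}\label{trace}
On $Y'$, the function $\Theta_\varpi(\Delta^{p-1})$ is a nonzero constant.
\end{prop}
\begin{proof}
We first consider the map $\Theta^{\cZ}:F_*\cM^{p-1}\to\cO_\cZ$ that $\varpi$ defines on $\cZ$. Choose $f$ and $S$ for some component of $\partial\cZ$. Choose root coordinates on $N_1$ and $N_2$. Let $\nu_i$ be the product of the coordinates on $N_i$, and let $I$ be the ideal generated by the $p$-th powers of all the coordinates.

By Lemma \ref{steinberg}(1) there are $a,b\in\St$ such that
$$\frac{a}{\Delta^{p-1}}(n_1y_1)\equiv\nu_1^{p-1},\qquad
\frac{b}{(\gamma\Delta)^{p-1}}(n_2y_2)\equiv\nu_2^{p-1}\pmod I .$$
Let $h=\pi^*\big((a\boxtimes b)/\delta^{p-1}\big)$. On $N\times\{f\}$ it is the product of the first function at $n_1y_1$ and the second at $n_1n_2y_2$. Modulo $I$, the monomial $\nu_1^{p-1}$ kills every coordinate on $N_1$. Therefore, in the local ring of $N$ at $1$,
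$$h|_{N\times\{f\}}\equiv(\nu_1\nu_2)^{p-1}\pmod I .$$

By Proposition \ref{canonical}, $\pi^*\varpi$ is a unit $\varepsilon$ times the generator \eqref{generator} near $(1,f)$. Thus
$$\pi^*\Theta^\cZ(a\boxtimes b)=\varepsilon^{-1}\,\frac{\kappa(h\varepsilon\,dn\wedge\theta_S)}{dn\wedge\theta_S}.$$
Expand $h\varepsilon$ at $(1,f)$ as a series in the monomials of the toric variety $N\times S$. The only monomial that contributes to the constant term of the fraction is $(\nu_1\nu_2)^{p-1}$. Its coefficient is $\varepsilon(1,f)\neq0$. Hence $\Theta^\cZ(a\boxtimes b)\neq0$.

Under \eqref{shear} the section $a\boxtimes b$ becomes a finite sum $\sum a_i\boxtimes b_i$ with $a_i\in\St$ and $b_i\in k[\Gs]$, because $\St$ is stable under right translations. On $Z'=C'\times\Gs$ the map $\Theta^\cZ$ is the exterior product of $\Theta_\varpi$ with the analogous map of $\Gs$. So $\Theta_\varpi(a_i)\neq0$ for some $i$.

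Finally, $Y'$ is complete. By Proposition \ref{canonical}, $\Theta_\varpi$ therefore maps $\St$ to the constants. Thus $a\mapsto\Theta_\varpi(a)^p$ is a nonzero conjugation invariant linear form on $\St$. Now use Lemma \ref{steinberg}(3).
\end{proof}

We come to the main result. Canonical splittings are meant in the sense of Mathieu \cite[\S4.1]{BK}, for the conjugation action of $B_{\rm sc}$.

\begin{thm}\label{main}
Let $C$ be any conjugacy class of $G$ and $X$ any equivariant embedding of $G$. Then
$$(p-1)(K_Y+\partial Y+D_Y)\sim0 .$$
Moreover, $Y$ has a canonical Frobenius splitting $\varphi$ with the following properties.
\begin{enumerate}
\item It is compatible with $D_Y$, and with the reduced preimage of every closed $G\times G$-stable subset of $X$.
\item If $A$ is an effective divisor supported on $\partial Y$, then $\varphi^e$ maps $\cO_Y(A)$ into $\cO_Y$ for all large $e$.
\end{enumerate}
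\end{thm}
\begin{proof}
The function $\Theta_\varpi(\Delta^{p-1})$ on $C'$ does not depend on the embedding. By Proposition \ref{trace} we may rescale $\varpi$ so that it equals $1$. The rational form $\eta=\varpi/\Delta$ then satisfies $\kappa(\eta)=\eta$. The Galois group commutes with $\kappa$, so $\kappa(\zeta\eta)=\zeta\eta$ for all $\zeta\in\mu_m$. This means that $\zeta^p=\zeta$. Hence $m$ divides $p-1$, the form $\eta^{p-1}$ descends to $C$, and $\varphi_\eta$ commutes with $\mu_m$.

If $X$ is complete and toroidal, then $\Delta$ vanishes on no component of $\partial Y'$, by Lemma \ref{steinberg}(2). Proposition \ref{canonical} gives
\begin{equation}\label{divisor}
{\rm div}(\eta)=-\partial Y'-D_{Y'} .
\end{equation}
This formula is preserved by proper birational push forward and by restriction to open subsets. By Section \ref{toroidal} it therefore holds for all $X$.

The cover $Y'\to Y$ is tame by Lemma \ref{tame}, and in codimension one it ramifies only over $\partial Y$. So $\eta^{p-1}$ has divisor $-(p-1)(\partial Y+D_Y)$ on $Y$, which is the first claim.

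By Section \ref{cartier}, $\varphi_\eta$ splits $Y'$ compatibly with $\partial Y'$ and $D_{Y'}$, and it has property (2) on $Y'$. Taking $\mu_m$-invariants gives a splitting $\varphi$ of $Y$ with the same properties.

If $X$ is smooth and toroidal, each proper orbit closure is an intersection of boundary divisors. The preimage of a boundary divisor is a union of components of $\partial Y$. This proves (1) in that case. The general case follows again by push forward and restriction.

The rule $a\mapsto\Theta_\varpi(a\,\cdot)$ is $\Gs$-equivariant and sends $\Delta^{p-1}$ to $\varphi$. By Lemma \ref{steinberg}(2) it maps all of $\St$ into ${\rm Hom}(F_*\cO_Y,\cO_Y)$. As $\Delta^{p-1}\in{\rm St}\otimes{\rm St}$ is the product of a lowest and a highest weight vector, $\varphi$ is canonical by \cite[Lemma~4.1.6]{BK}.
\end{proof}

\begin{example}
Let $G={\rm PGL}_2$ with $p\neq2$, and let $X=\mathbb P^3$ with matrix coordinates $a,b,c,d$. For the regular unipotent class, $Y$ is the quadric cone $(a+d)^2=4(ad-bc)$. It is tangent to the boundary of $X$ along a conic. For this reason no splitting of $X$ is compatible with both, as observed in \cite{LyT}. On $Y$ itself there is no obstruction. The divisors $\partial Y=\{a+d=0\}$ and $D_Y=\{a=0\}$ are two plane sections, and their sum is anticanonical.
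\end{example}

\section{Consequences for line bundles}

\begin{cor}
Let $X$ be projective. Then ${\rm H}^i(Y,\cN)=0$ for every nef line bundle $\cN$ on $Y$ and all $i>0$.
\end{cor}
\begin{proof}
By Lemma \ref{ample} there is an effective ample Cartier divisor $A$ on $Y$ with support $\partial Y$. By Theorem \ref{main}(2), $\cO_Y\to F^e_*\cO_Y(A)$ splits for large $e$. Hence ${\rm H}^i(Y,\cN)$ embeds in ${\rm H}^i(Y,\cN^{p^e}(A))$. The latter is zero, since $\cN^{p^e}(A)$ is ample and $Y$ is split.
\end{proof}

Mathieu's theorem on canonically split varieties \cite[Thm.~4.2.13]{BK} gives the next statement.

\begin{cor}
For any $X$ and any line bundle $\cN$ on $Y$, the $\Gs$-module ${\rm H}^0(Y,\cN)$ has a good filtration.
\end{cor}

\section{Geometric properties of $Y$}

\subsection{Arbitrary characteristic}

\begin{thm}\label{transfer}
Let $C$ be any conjugacy class and $X$ any equivariant embedding of $G$.
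\begin{enumerate}
\item $Y$ is Cohen-Macaulay if and only if $k[C]$ is.
\item $Y$ is strongly $F$-regular if and only if $k[C]$ is. In that case $Y$ is globally $F$-regular whenever $X$ is projective.
\end{enumerate}
\end{thm}
\begin{proof}
The conditions are necessary because $\Spec k[C]$ is open in $Y$. For the converse we may assume that $X$ is projective. Let $A$ be an effective ample Cartier divisor with support $\partial Y$. Then (2) follows from Theorem \ref{main}(2) and Lemma \ref{criterion}.

For (1), let $(R,\mathfrak m)$ be the local ring of a closed point of $Y$, let $h\in R$ be an equation of $A$, and let $i<\dim Y$. By local duality, ${\rm H}^i_{\mathfrak m}(R)$ is Matlis dual to a finitely generated module supported on the non-Cohen-Macaulay locus. This locus lies in $\{h=0\}$, so some power $h^n$ kills ${\rm H}^i_{\mathfrak m}(R)$. By Theorem \ref{main}(2), the map $R\to F^e_*R$, $r\mapsto h^nr^{p^e}$, splits for large $e$. The map it induces on ${\rm H}^i_{\mathfrak m}$ is thus both injective and zero. Hence ${\rm H}^i_{\mathfrak m}(R)=0$.
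\end{proof}

\begin{cor}
The normalized closure of any Steinberg fiber in any equivariant embedding of $G$ is Cohen-Macaulay.
\end{cor}
\begin{proof}
Let $C$ be the dense class of the fiber, and let $\tilde C\subset\Gs$ be a class over it. Then $k[\tilde C]$ is the coordinate ring of a Steinberg fiber of $\Gs$, so it is Cohen-Macaulay. By Lemma \ref{isogeny} the same holds for $k[C]$.
\end{proof}

\subsection{Good characteristic}

It remains to check the hypothesis of Theorem \ref{transfer}(2). We combine the splitting with a degree count in the manner of Fedder and Watanabe \cite{FW}.

\begin{lemma}\label{affine}
If $p$ is good for $G$, then $k[C]$ is strongly $F$-regular.
\end{lemma}
\begin{proof}
\emph{Reduction to nilpotent orbits.} Base change of \eqref{jordan} along $G\to G/G_s$ gives a smooth surjection $G\times\Spec k[G_s/G_x]\to\Spec k[C]$. Since $p$ is also good for $G_s^\circ$ \cite[I.4]{SS}, we may assume that $C$ is unipotent. By Lemma \ref{isogeny} we may assume that $G$ is simply connected. Theorem \ref{main} shows that $\Spec k[C]$ is split.

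Replace each factor ${\rm SL}_n$ of $G$ by ${\rm GL}_n$. This does not change $C$, and $G$ now satisfies the standard hypotheses of \cite[2.9]{J2}. In particular, adjoint orbits are separable, and $\fg=\Lie G$ has a nondegenerate invariant form. A Springer isomorphism \cite[6.20]{J2} identifies $C$ with a nilpotent orbit $O$. Put $V=\Spec k[O]$. The Pfaffian of the Kirillov-Kostant form is an invariant volume form $\varpi_O$ on $O$. It has weight $\frac12\dim O$ under scalar multiplication.

\emph{A graded slice.} Suppose that the locus where $V$ is not strongly $F$-regular is nonempty. Its image in $\fg$ is a union of nilpotent orbits. Let $O'=G\cdot e$ be one of them of largest dimension. Then $O'\neq O$. A cocharacter $\tau$ associated to $e$ grades $\fg$ in such a way that $e\in\fg(2)$ and $[\fg,e]$ contains $\fg(i)$ for all $i>0$ \cite[\S5]{J2}. Choose a graded complement $\fv$ to $[\fg,e]$. The action
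$$t*y=t^2\,{\rm Ad}(\tau(t)^{-1})\,y$$
of $\mathbb G_m$ fixes $e$, preserves each nilpotent orbit, and has positive weights on $\fv$. The map $G\times(e+\fv)\to\fg$ is smooth. All points of $e+\fv$ other than $e$ that are nilpotent lie in orbits of larger dimension than $O'$.

Let $\Sigma=V\times_{\fg}(e+\fv)$. The map $G\times\Sigma\to V$ is smooth. So $\Sigma$ is normal and split, and $\Sigma-O$ has codimension at least $2$ in $\Sigma$. Some connected component $\Spec R$ of $\Sigma$ is not strongly $F$-regular. The domain $R$ is finite over $k[e+\fv]$, so $*$ gives it a nonnegative grading with $R_0=k$. Its vertex is its only point over $e$. By the choice of $O'$, it is strongly $F$-regular away from the vertex.

\emph{The degree count.} The slice $e+\fv$ is cut out by homogeneous coordinates $\xi_1,\dots,\xi_d$ on $\fg/\fv\simeq T_eO'$. The sum of their degrees is the degree of $\varpi_{O'}$, namely $\dim O'$. By adjunction, $\omega_R$ is generated by $\theta=\varpi_O/(d\xi_1\wedge\dots\wedge d\xi_d)$, which has degree
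$$\beta=\dim O-\dim O'>0 .$$
Every $R$-linear map $F_*R\to R$ has the form $h\mapsto\kappa(hc\,\theta)/\theta$ with $c\in R$. As $R$ is split, there is a $c$ with $\kappa(c\,\theta)=\theta$. The operator $\kappa$ divides degrees by $p$, so we may take $c$ homogeneous of degree $(p-1)\beta$. Then $c$ vanishes at the vertex, and $R[1/c]$ is strongly $F$-regular. By Lemma \ref{criterion}(1), $R$ is strongly $F$-regular. This is a contradiction.
\end{proof}

Theorem \ref{transfer} and Lemma \ref{affine} together give the following.

\begin{thm}\label{good}
Assume that $p$ is good for $G$. Then the normalized closure of any conjugacy class in any equivariant embedding $X$ of $G$ is strongly $F$-regular, and in particular Cohen-Macaulay. It is globally $F$-regular if $X$ is projective.
\end{thm}

\begin{cor}
Over an algebraically closed field of characteristic zero, the normalized closure of any conjugacy class in any equivariant embedding of a semisimple group has rational singularities.
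\end{cor}
\begin{proof}
The group, the embedding, a point of the class and the normalized closure are defined over a finitely generated $\mathbb Z$-algebra. After localizing this algebra, every geometric closed fiber consists of data of the same kind in good characteristic. By Theorem \ref{good} the normalized closure is of strongly $F$-regular type. It therefore has rational singularities by \cite{Sm1}.
\end{proof}

\begin{remark}
The conclusions on splitting, cohomology and singularities also hold for connected reductive groups, and hence for closures in normal reductive monoids. Indeed, after translation by a central element the class lies in the derived group $G'$. The normalized closure of $G'$ in $X$ is an equivariant embedding of $G'$, and it gives the same variety $Y$.
\end{remark}

\end{document}
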